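\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\renewcommand{\SS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Dq}{\mathcal D_{qc}}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\newcommand{\kb}{\bar{\mathsf k}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\hS}{\widehat{\mathcal S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
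\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Rigidity and equivariant lifting\\ of semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group scheme $G$ of finite type over a field act on a separated scheme $X$ of finite type. We show that every semiorthogonal decomposition of $\D^b(coh(X))$ is preserved by the identity component of $G$, and that it lifts to the equivariant derived category once the finite group of components preserves it. For affine $G$, lifting is a bijection onto the decompositions of $\D^b(coh^G(X))$ that are stable under tensoring with representations. The scheme need not be smooth or proper, the group need not be smooth or reductive, and the components need not be admissible. The proof rests on a rigidity theorem that requires no properness: a connected algebraic family of decompositions on a fixed scheme is constant. We also compute the lifts of exceptional blocks and of derived categories of smooth projective varieties, and we show that rigidity fails for noncommutative rings.
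\end{abstract}

\section*{Introduction.}

Let $G$ be a group scheme of finite type over a field $\k$, acting on a $\k$-scheme $X$. Say that a semiorthogonal decomposition $\langle\AA_1,\dots,\AA_n\rangle$ of the derived category of $X$ \emph{lifts} if the subcategories
$$\AA_i^G=\{\text{equivariant complexes whose underlying complex lies in }\AA_i\}$$
form a semiorthogonal decomposition of the equivariant derived category. The main theorem of A.\,Elagin's paper \cite[theorem 2.12]{E1} provides a lift when $X$ is smooth and the $\AA_i$ are $G$-invariant blocks of a full exceptional collection of sheaves. It also identifies the $\AA_i^G$ with derived categories of twisted representations.

In its simplest form, our result says that \emph{for connected $G$ every decomposition lifts}. For general $G$ only the finite group $\Gamma=G(\kb)/G^0(\kb)$ matters. The following statement combines theorems~\ref{lift} and~\ref{bij}.

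\begin{maintheorem}
Let $X$ be a separated scheme, or algebraic space, of finite type over an arbitrary field $\k$. Let $G$ be a group scheme of finite type acting on $X$.

1. The action of $G(\kb)$ on the set of semiorthogonal decompositions of $\D^b(coh(X_{\kb}))$ factors through $\Gamma$. Every decomposition of $\D^b(coh(X))$ whose base change to $\kb$ is $\Gamma$-invariant lifts.

2. If $G$ is affine, no other decomposition lifts. Lifting is then a bijection from the $\Gamma$-invariant decompositions of $\D^b(coh(X))$ onto the decompositions of $\D^b(coh^G(X))$ whose components are stable under tensoring with finite dimensional representations of~$G$.
\end{maintheorem}

For perfect complexes, part 1 holds on every quasi-compact quasi-separated $X$. We obtain part 2 for perfect complexes only when equivariant ones generate $\Perf(X)$.

We also describe the lifted components. Suppose that
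$$\Perf(X)=\langle\D^b(Z_1),\dots,\D^b(Z_n)\rangle,$$
where the $Z_i$ are smooth projective varieties and the embeddings are Fourier--Mukai functors. Any action of a smooth connected affine group on $X$ then induces actions on all $Z_i$, and the lifted components are twisted equivariant derived categories of the $Z_i$ (theorem~\ref{geom}). For exceptional collections we recover Elagin's description, for all group schemes and for complexes in place of sheaves (theorem~\ref{exc}).

Earlier work falls into two groups. The first takes invariance as a hypothesis and proves descent. Elagin \cite{E2} did this for linearly reductive groups acting on quasi-projective schemes, with admissible components in the case of $\D^b$. Antieau and Elmanto \cite{AE} proved fppf descent for decompositions of linear categories, which covers perfect complexes; see also \cite{BS1}.

The second group proves invariance from properness. Kawatani and Okawa \cite{KO} showed that decompositions on projective varieties are preserved by topologically trivial autoequivalences, and Pirozhkov \cite{Pi} carried their method over to proper categories. Belmans, Okawa and Ricolfi \cite{BOR} showed that decompositions in a smooth proper family form an \'etale algebraic space. For smooth proper $X$, part 1 can be assembled from these results, and we do not claim that case as new. What is new is the removal of properness, smoothness and admissibility, and the classification in part 2 in this generality.

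In the language of stacks, $[X/G]\to BG$ is a fibration with fiber $X$, so we have to understand how decompositions move in a trivial family. Theorem~\ref{rigid} says that they do not move. The usual argument applies semicontinuity to $R\Hom(g^*B,A)$, and this is unavailable when $\Hom$ spaces are infinite dimensional. Indeed, an exceptional line bundle on a nonproper variety can be moved by a connected group (section~\ref{limits}). We use instead the fibers of the projection functors at points of $X$. Semicontinuity shows that their vanishing passes from a special parameter to the generic one. Applying this to compositions of projections gives the reverse implication.

Section~\ref{prelim} extends decompositions to unbounded derived categories and constructs their base change. Section~\ref{general} contains the theorems named above. Section~\ref{appl} gives applications, and examples that show the limits of the results.

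\section{Preliminaries: extension and base change of decompositions.}
\label{prelim}

A \emph{space} is a quasi-compact quasi-separated algebraic space, and a \emph{group} is a group scheme of finite type. Both are over a field $\k$ unless stated otherwise. All functors are derived. Derived categories carry their standard enhancements as stable $\infty$-categories, and limits and colimits are taken in this sense. We write $\Dq(X)$ for the unbounded category, and $\Perf(X)$ and $\D^b(X)$ for the subcategories of perfect and of bounded coherent complexes. Two settings are treated together:
\begin{itemize}
\item[(P)] $X$ is any space and $\D(X)=\Perf(X)$;
\item[(C)] $X$ is separated of finite type and $\D(X)=\D^b(X)$.
\end{itemize}
For an action $a\colon G\times X\to X$ we put
\begin{equation}\label{bar}
\Dq^G(X)=\Dq([X/G])=\lim_{[m]\in\Delta}\Dq(G^m\times X).
\end{equation}
The subcategory $\D^G(X)$ consists of the objects with underlying complex in $\D(X)$. For affine $G$ in setting (C), it is $\D^b(coh^G(X))$ by \cite[section 2]{AB}.

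We use the following facts from \cite[tags 09IY, 09M8, 08HP]{St} and \cite[15.4]{LM}. On a space $X$, the compact objects of $\Dq(X)$ are the perfect complexes, and one of them is a generator. For perfect $P$ one has $\Hom(P,\Dq^{\le -r})=0$ when $r\gg0$. If $X$ is noetherian and $F\in\D^b(X)$, then for every $r$ there is an \emph{approximation} $P\to F$ with $P$ perfect and cone in $\Dq^{\le -r}$. A quasi-coherent sheaf on a noetherian algebraic stack is the union of its coherent subsheaves.

\paragraph{Decompositions.}
A \emph{decomposition} $\SS=\langle\AA_1,\dots,\AA_n\rangle$ of $\CC$ consists of strictly full triangulated subcategories that generate $\CC$ as a triangulated category and satisfy $\Hom(\AA_j,\AA_i)=0$ for $j>i$. Admissibility is not required. Every object $F$ has a functorial filtration with quotients $\pi_iF\in\AA_i$, and $F\in\AA_i$ if and only if $\pi_jF=0$ for all $j\ne i$.

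An exact functor between two decomposed categories is \emph{compatible} if it maps the $i$-th component into the $i$-th component for every $i$. It then commutes with the projections $\pi_i$. Hence membership in $\AA_i$ can be tested by any jointly conservative family of compatible functors. In particular, two decompositions of one category with $\AA_i\subset\AA_i'$ for all $i$ coincide.

A decomposition \emph{restricts} to a triangulated subcategory if the $\pi_i$ preserve that subcategory. It is \emph{continuous} if its components are closed under direct sums; the $\pi_i$ then preserve colimits. We write $\Loc(\AA)$ for the localizing subcategory generated by $\AA$. If semiorthogonal localizing subcategories together generate $\CC$ as a localizing subcategory, they form a continuous decomposition, since a direct sum of filtrations is a filtration.

The next lemma is the formal part of descent, cf.~\cite{AE}.

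\begin{lemma}\label{limit}
Let $\CC_\alpha=\langle\AA_{1,\alpha},\dots,\AA_{n,\alpha}\rangle$ be a diagram of stable $\infty$-categories and compatible functors. Then $\lim\CC_\alpha=\langle\lim\AA_{1,\alpha},\dots,\lim\AA_{n,\alpha}\rangle$.
\end{lemma}
\begin{proof}
By induction we may take $n=2$. Mapping spectra in the limit are limits of mapping spectra, which gives semiorthogonality. Consider the category of cofiber sequences $F_2\to F\to F_1$ with $F_i\in\AA_{i,\alpha}$. Taking the middle term is an equivalence from it to $\CC_\alpha$, natural in $\alpha$. Passing to the limit gives the required triangles.
\end{proof}

\paragraph{Affine morphisms.}
Let $f\colon Z\to Y$ be a flat affine morphism from a noetherian space to a noetherian algebraic stack. For a coherent sheaf $F$ on $Z$, the map $f^*f_*F\to F$ is surjective. So $F$ is a quotient of the pullback of a coherent sheaf, and it has a left resolution by such pullbacks. Truncating the resolution gives triangles
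\begin{equation}\label{res}
Q_m\to F\to N_m[m+1],\qquad m\ge0.
\end{equation}
Here $Q_m$ lies in the triangulated hull of $f^*coh(Y)$, the object $N_m$ is a coherent sheaf, and $F=\colim Q_m$. Perfect complexes lie in the triangulated hull of $coh(Z)$, so
\begin{equation}\label{gen}
\Loc(f^*coh(Y))=\Dq(Z).
\end{equation}

Call a continuous decomposition on a noetherian stack \emph{bounded} if it restricts to $\D^b$ and, for some $c$, the projections of all quasi-coherent sheaves have cohomology in degrees $[-c,c]$.

\begin{lemma}\label{affine}
Let $f\colon Z\to Y$ be either {\rm(a)} an affine morphism of spaces, or {\rm(b)} a flat affine morphism as above. Let $\langle\AA_i\rangle$ be a continuous decomposition of $\Dq(Y)$ with $f_*f^*\AA_i\subset\AA_i$. Then the categories $\Loc(f^*\AA_i)$ form a continuous decomposition of $\Dq(Z)$, and both $f^*$ and $f_*$ are compatible.

In case {\rm(a)} the new decomposition restricts to perfect complexes if the old one does. In case {\rm(b)} it is bounded if the old one is.
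\end{lemma}
\begin{proof}
The functor $f_*$ preserves sums, so it maps $\Loc(f^*\AA_i)$ into $\AA_i$. Semiorthogonality follows by adjunction.

In case (a), let $P$ be a perfect generator on $Y$. Then $f^*P$ is a generator on $Z$, because $f_*$ is conservative. This gives the decomposition. If the $\pi_iP$ are perfect, so are the $\pi_if^*P=f^*\pi_iP$, and $\Perf(Z)$ is the thick hull of $f^*P$.

In case (b), generation is~(\ref{gen}). The bound $c$ passes to $Z$ because $f_*$ is t-exact, conservative and compatible. Apply $\pi_i$ to~(\ref{res}). We have $\pi_iQ_m\in\D^b(Z)$, and for large $m$ the map $\pi_iQ_m\to\pi_iF$ is an isomorphism on cohomology in degrees $[-c,c]$. Hence $\pi_iF\in\D^b(Z)$.
\end{proof}

\paragraph{Cohomological amplitude.}
In this paragraph $X$ is separated of finite type. Let $W\subset X$ be a reduced closed subspace and let $U\subset W$ be open. Coherent sheaves supported on $W$ are iterated extensions of sheaves on $W$. Also, $\D^b(U)$ is the Verdier quotient of $\D^b(W)$ by the complexes supported on $W\setminus U$. This gives the usual d\'evissage principle.
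\begin{itemize}
\item[$(*)$] Suppose a thick subcategory of $\D^b(X)$ contains all complexes supported on $W\setminus U$. Suppose it contains the direct images of some objects of $\D^b(W)$ whose restrictions to $U$ have thick hull $\D^b(U)$. Then it contains all complexes supported on $W$.
\end{itemize}

Let $\langle E\rangle_n$ consist of the direct summands of $n$-step extensions of finite sums of shifts of $E$. For schemes, the next lemma is a case of Aoki's theorem \cite{Ao}, which follows work of Rouquier and Neeman. We reduce to that case by a truncation argument of the same kind as theirs.

\begin{lemma}\label{strong}
One has $\D^b(X)=\langle E\rangle_n$ for some $E$ and $n$.
\end{lemma}
\begin{proof}
Choose a finite surjective morphism $f\colon Z\to X$ with $Z$ a scheme \cite[16.6]{LM}. Every nonempty reduced closed $W\subset X$ has a nonempty regular affine open subset on which $f_*\O_{f^{-1}W}$ is free of positive rank. By $(*)$ and noetherian induction, the thick hull of $f_*\D^b(Z)$ is $\D^b(X)$. So $\O_X\in\langle f_*Q\rangle_m$ for some $Q$ and $m$. By the projection formula, any $F\in\D^b(X)$ is then a retract of an $m$-step extension $P$ of direct images of bounded above coherent complexes.

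We claim that for every $r$ there is a map $P\to P'$ that is an isomorphism on cohomology in degrees $\ge-r$, with $P'$ an $m$-step extension of objects of $f_*\D^b(Z)$. For $m=1$, truncate. In general, write $P_1\to P\to P_2\to P_1[1]$ with $P_1$ and $P_2$ shorter extensions. First choose $P_1\to P_1'$. Then choose $P_2\to P_2'$ so accurate that $P_2\to P_1'[1]$ factors through it, which is possible since $P_1'$ is bounded. Completing to a morphism of triangles proves the claim.

For $r\gg0$ the retraction $P\to F$ factors through $P'$. So $\D^b(Z)=\langle E\rangle_n$ implies $\D^b(X)=\langle f_*E\rangle_{mn}$.
\end{proof}

\begin{lemma}\label{ampl}
Every exact functor $\Phi\colon\D^b(X)\to\D^b(X)$ has finite cohomological amplitude.
\end{lemma}
\begin{proof}
Put $H=\mathcal H^0\circ\Phi$ and take $E$ from lemma~\ref{strong}. Choose $w$ such that $E$ and $\Phi E$ have cohomology in $[-w,w]$, and put $N_n=n(2w+1)$. We prove by induction on $n$ that $H(\varphi)=0$ for every $\varphi\colon P\to F$ with $P\in\langle E\rangle_n$ and $F\in\D^{\ge N_n}$. For $n=0$ we have $P=0$.

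For $n>0$ we may assume that there is a triangle $P'\to P\to P''$, where $P'$ is a finite sum of shifts of $E$ and $P''\in\langle E\rangle_{n-1}$. Let $P_+$ be the sum of those summands $E[-m]$ of $P'$ with $m\ge N_n-w$. The other summands map to $F$ by zero. Put $F'=\cone(P_+\to F)$, so that $F'\in\D^{\ge N_{n-1}}$. The composition $P\to F\to F'$ factors through $P''$, and is therefore killed by $H$. Since $H(P_+)=0$, the map $H(F)\to H(F')$ is injective. Thus $H(\varphi)=0$.

Taking for $\varphi$ the identity, we see that $H$ vanishes on $\D^{\ge N}$ for some $N$. The same argument in the opposite category shows that $H$ vanishes on $\D^{\le-N}$.
\end{proof}

\paragraph{Extension and base change.}
The next two propositions follow Kuznetsov \cite{Ku}, who assumes admissibility and finite amplitude in the case of $\D^b$.

\begin{predl}\label{ext}
For any decomposition $\SS=\langle\AA_i\rangle$ of $\D(X)$, the categories $\hA_i=\Loc(\AA_i)$ form a continuous decomposition $\hS$ of $\Dq(X)$. It is the only continuous decomposition restricting to $\SS$. In setting {\rm(C)} it is bounded.
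\end{predl}
\begin{proof}
The $\hA_i$ generate $\Dq(X)$, and the components of any continuous extension contain them. So existence and uniqueness follow from semiorthogonality. In setting (P) this holds by compactness.

In setting (C), we group the components and assume $n=2$. Restrict the cofiber sequence $\pi_2\to Id\to\pi_1$ to $\Perf(X)$, and extend it by colimits to a cofiber sequence $\Pi_2\to Id\to\Pi_1$ of endofunctors of $\Dq(X)$. For $F\in\D^b(X)$, the cone of the natural map $\Pi_iF\to\pi_iF$ is
$$\colim_{P\to F}\ \pi_i(\cone(P\to F)),$$
a filtered colimit over perfect complexes mapping to $F$. Each $P\to F$ factors through all sufficiently accurate approximations of $F$. By lemma~\ref{ampl}, the colimit has no cohomology.

Thus $\Pi_i$ extends $\pi_i$. It follows that $\Pi_1$ kills $\hA_2$ and $\Pi_2$ kills $\hA_1$. Let $\varphi\colon B\to A$ with $B\in\hA_2$ and $A\in\hA_1$. Then $\Pi_2B\to B$ is invertible and $\Pi_2A=0$, so $\varphi=0$ by naturality. Finally, boundedness follows from lemma~\ref{ampl}, since the projections commute with filtered colimits.
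\end{proof}

Let $Y$ be a space flat over a ring $R$, with a continuous decomposition $\hS$. For an affine $R$-scheme $T$, the projection $f\colon T\times_RY\to Y$ satisfies $f_*f^*F=\O(T)\otimes_RF\in\Loc(F)$. Lemma~\ref{affine} therefore gives the \emph{base change} $\hS_T=\langle\hA_{i,T}\rangle$. This construction is transitive.

For quasi-compact separated $T$, define $\hS_T$ by applying lemma~\ref{limit} to the affine open subsets of $T$. Pullback along any $T'\to T$ is compatible, as one checks on affine covers. For a field-valued point $t$ we call $\hS_t$ the \emph{fiber} at $t$.

\begin{predl}\label{bc}
1. Let $\SS$ be a decomposition of $\D(X)$, and let $T$ be affine of finite type over a field extension of $\k$. Then $\hS_T$ restricts to a decomposition $\SS_T$ of $\D(T\times X)$.

2. Let $T$ be affine of finite type over $\k$, let $t\in T(\k)$, and let $\SS$ be a decomposition of $\D(T\times X)$. Then $\hS_t$ restricts to a decomposition $\SS_t$ of $\D(X)$.
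\end{predl}
\begin{proof}
In setting (P) use lemma~\ref{affine}(a). In setting (C), part 1 is lemma~\ref{affine}(b). For part 2, direct image under the closed embedding $t\times Id$ is compatible, and it preserves and detects bounded coherent complexes.
\end{proof}

{\bf Remark.} For perfect complexes, extension and base change did not use the ground field.

\section{General theorems.}
\label{general}

We first treat families with no group action, and then apply the result to the family of translates of a decomposition.

\subsection{Case of trivial families.}

\begin{lemma}\label{key}
Let $\k=\kb$, let $T$ be a connected affine scheme of finite type, and let $\SS$ be a decomposition of $\D(T\times X)$. Denote the projections of $\hS_t$ by $\pi_i^t$. Then $x^*\pi_j^s\pi_i^t=0$ for all $x\in X(\k)$, all $s,t\in T(\k)$ and all $i\ne j$.
\end{lemma}
\begin{proof}
By a \emph{test} we mean a word
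$$M=x^*\pi_{j_1}^{s_1}\cdots\pi_{j_r}^{s_r},\qquad s_1,\dots,s_r\in T(\k),$$
regarded as a functor $\Dq(X)\to\Dq(\Spec\k)$. Let $V$ be an affine $\k$-scheme. Replacing $x$ by $Id_V\times x$, and each $\hS_{s_l}$ by its base change along $V\to\Spec\k$, we get a functor $M_V\colon\Dq(V\times X)\to\Dq(V)$.

These functors preserve sums and commute with pullback along any $V'\to V$. By proposition~\ref{bc}, the projections occurring in $M_T$ preserve $\D(T\times X)$. So $M_T$ sends this category to bounded above complexes with coherent cohomology.

Let $t\in T(\k)$, and let $\eta=\Spec\k(\eta)$ be the generic point of an irreducible component through $t$. We claim that for every test $M$ and every $i$,
\begin{equation}\label{iff}
M\pi_i^t=0\quad\Longleftrightarrow\quad M_\eta\pi_i^\eta=0.
\end{equation}

Suppose $M\pi_i^t=0$. Let $P$ be a perfect generator on $X$, and put $N=M_T(\pi_iP_T)$, where $\pi_i$ is the projection of $\SS$ itself. The derived fiber of $N$ at $t$ is $M\pi_i^tP=0$. By Nakayama's lemma, $N\otimes\O_{T,t}=0$. Hence $M_\eta\pi_i^\eta P_\eta=0$. Since $P_\eta$ is a generator, $M_\eta\pi_i^\eta=0$.

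Conversely, suppose $M_\eta\pi_i^\eta=0$. Each $M^l=M\pi_l^t$ is again a test, and $M^l\pi_m^t=0$ for $l\ne m$. The implication already proved gives
\begin{equation}\label{off}
M^l_\eta\pi_m^\eta=0\qquad\text{for }l\ne m.
\end{equation}
Take $F\in\Dq(\eta\times X)$. Filter $F$ with respect to $\hS_\eta$ and apply $M^i_\eta$. By~(\ref{off}),
$$M^i_\eta F\cong M^i_\eta\pi_i^\eta F.$$
Next filter $\pi_i^\eta F$ with respect to the base change of $\hS_t$ to $\eta$, and apply $M_\eta$. The quotients are the objects $M^l_\eta\pi_i^\eta F$. By~(\ref{off}) again,
$$M^i_\eta\pi_i^\eta F\cong M_\eta\pi_i^\eta F=0.$$
Thus $M^i_\eta=0$. For $F\in\Dq(X)$ we have $M^i(F)\otimes\k(\eta)=M^i_\eta(F_\eta)$, so $M^i=0$. This proves~(\ref{iff}).

Any two irreducible components of $T$ are joined by a chain of components meeting in $\k$-points. So the condition $M\pi_i^t=0$ does not depend on $t\in T(\k)$. For $M=x^*\pi_j^s$ it holds at $t=s$.
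\end{proof}

\begin{theorem}\label{rigid}
Let $T$ be a connected affine scheme of finite type over $\k$, not necessarily reduced, and let $s\in T(\k)$. Then every decomposition $\SS$ of $\D(T\times X)$ is the base change of its fiber $\SS_s$. Consequently, base change is a bijection between the decompositions of $\D(X)$ and those of $\D(T\times X)$.
\end{theorem}
\begin{proof}
Let $\pi_j'$ be the projections of $(\SS_s)_T$. It suffices to show that $\pi_j'F=0$ when $F$ lies in the $i$-th component of $\SS$ and $j\ne i$.

Suppose not. The object $\pi_j'F$ lies in $\D(T\times X)$, so its top cohomology sheaf is of finite type. Hence $\pi_j'F$ has a nonzero derived fiber at some point $(t,x)$ with values in an algebraically closed field $K$. This fiber is $x^*\pi_j^sF_t$, and $F_t=\pi_i^tF_t$. The scheme $T_K$ is connected because $T$ has a rational point. So we have a contradiction with lemma~\ref{key} for the decomposition $\SS_K$.
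\end{proof}

\subsection{Case of group actions.}

From now on a group $G$ acts on $X$, and $\Gamma=G(\kb)/G^0(\kb)$.

\paragraph{The first theorem: existence of the lift.}

\begin{theorem}\label{lift}
The action of $G(\kb)$ on decompositions of $\D(X_{\kb})$ factors through $\Gamma$. Let $\SS=\langle\AA_i\rangle$ be a decomposition of $\D(X)$ that is $\Gamma$-invariant, meaning that $\Gamma$ fixes $\SS_{\kb}$. Then
$$\D^G(X)=\langle\AA_1^G,\dots,\AA_n^G\rangle\qquad\text{and}\qquad
\Dq^G(X)=\langle\hA_1^G,\dots,\hA_n^G\rangle.$$
In particular, if $G$ is connected, every decomposition lifts.
\end{theorem}
\begin{proof}
Let $U\subset G_{\kb}$ be a nonempty connected affine open subset. Let $\sigma$ be the automorphism $(g,x)\mapsto(g,gx)$ of $U\times X$. For a decomposition $\SS'$ of $\D(X_{\kb})$, the fiber of $\sigma^*\SS'_U$ at $g\in U(\kb)$ is $g^*\SS'$. Theorem~\ref{rigid} gives
$$\sigma^*\SS'_U=(g^*\SS')_U\qquad\text{for every }g\in U(\kb).$$
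So $g\mapsto g^*\SS'$ is locally constant, which is the first assertion.

If $\SS$ is $\Gamma$-invariant, we get $\sigma^*\hS_U=\hS_U$ for all such $U$. The pullbacks from $G\times X$ to the spaces $U\times X$ are compatible and jointly conservative. Therefore $a^*\hA_i\subset\hA_{i,G}$. More generally, pullback along
\begin{equation}\label{face}
Id\times a\colon T\times G\times X\to T\times X
\end{equation}
is compatible with $\hS_T$ and $\hS_{T\times G}$. Indeed, we may take $T$ affine, and then $\hA_{i,T}$ is generated by pullbacks of objects of $\hA_i$.

Equip the terms of~(\ref{bar}) with the decompositions $\hS_{G^m}$. Every face or degeneracy map either has the form $u\times Id_X$ or the form~(\ref{face}). Lemma~\ref{limit} gives the decomposition of $\Dq^G(X)$. Its projections commute with the forgetful functor, so it restricts to $\D^G(X)$.
\end{proof}

\paragraph{The second theorem: classification of the lifts.}
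Call a decomposition of $\D^G(X)$ \emph{stable} if its components are preserved by tensoring with finite dimensional representations of $G$. To return from $\D^G(X)$ to $\D(X)$ we use the regular representation, as in de-equivariantization (cf.~\cite{Ga}). The extra difficulty is that for nonreduced $G$ the equivariant sheaves need not generate $\D^b(X)$.

\begin{theorem}\label{bij}
Let $G$ be affine. In setting {\rm(P)}, assume that $\Perf(X)$ is the thick hull of the equivariant perfect complexes; this holds if $X$ has a $G$-linearized ample line bundle. In setting {\rm(C)} no assumption is needed.

Then a decomposition of $\D(X)$ lifts if and only if it is $\Gamma$-invariant. Lifting is a bijection from the $\Gamma$-invariant decompositions of $\D(X)$ onto the stable decompositions of $\D^G(X)$.
\end{theorem}
\begin{proof}
Let $f\colon X\to Y=[X/G]$ be the quotient map. It is affine and faithfully flat. By~(\ref{gen}), or by assumption, $\Loc(f^*\D^G(X))=\Dq(X)$.

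\emph{Step 1: necessity and injectivity.} Suppose $\langle\AA_i\rangle$ lifts to $\langle\BB_i\rangle$. The lift is clearly stable. The subcategories $\Loc(f^*\BB_i)\subset\hA_i$ are semiorthogonal and generate $\Dq(X)$, so
\begin{equation}\label{recover}
\hA_i=\Loc(f^*\BB_i).
\end{equation}
Thus the lift determines the decomposition. Moreover, $\hA_{i,\kb}$ is generated by equivariant objects, and so it is preserved by $G(\kb)$.

Now let $\langle\BB_i\rangle$ be any stable decomposition. Since $f^*$ is conservative, it remains to find a decomposition $\langle\AA_i\rangle$ of $\D(X)$ with $f^*\BB_i\subset\AA_i$.

\emph{Step 2: the case where $\D(X)$ is the thick hull of $f^*\D^G(X)$.} Let $\AA_i$ be the thick hull of $f^*\BB_i$. Write the regular representation $\k[G]$ as the union of its finite dimensional subrepresentations $V$. For $B\in\BB_j$ and $A\in\BB_i$ with $j>i$,
$$\Hom(f^*B,f^*A)=\Hom_G(B,A\otimes\k[G])=\colim_V\Hom_G(B,A\otimes V)=0.$$
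The middle equality holds because the complexes $A\otimes V$ are uniformly bounded below. Indeed, on each $G^m\times X$ it follows by replacing $B$ with a perfect approximation, and only finitely many terms of~(\ref{bar}) contribute in a given degree.

So the $\AA_i$ are semiorthogonal, and their Ind-completions decompose the Ind-completion of $\D(X)$. The objects of $\D(X)$ whose projections lie in the $\AA_i$ form a thick subcategory. It contains $f^*\D^G(X)$, hence is all of $\D(X)$. This finishes setting (P), and we continue in setting (C).

\emph{Step 3: smooth $G$.} We show that step 2 applies, by noetherian induction on invariant closed subsets $W\subset X$. As $G$ is smooth, the reduced structure on $W$ and its dense open regular locus $U$ are invariant.

Let $F$ be a coherent sheaf on $W$, and consider the triangles~(\ref{res}) for $W\to[W/G]$. The complex $F|_U$ is perfect, so $F\to N_m[m+1]$ vanishes on $U$ for large $m$. Then $F|_U$ is a summand of $Q_m|_U$. Hence restrictions of equivariant coherent sheaves on $W$ have thick hull $\D^b(U)$, and $(*)$ gives the induction step.

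\emph{Step 4: arbitrary affine $G$.} Embed $G$ as a closed subgroup in $GL_N$, and put $X'=(GL_N\times X)/G$. Locally on $GL_N/G$ in the fppf topology, $X'$ is a product with $X$. So it is a separated algebraic space of finite type. We have $Y=[X'/GL_N]$; let $f'\colon X'\to Y$ be the quotient map.

The decomposition $\langle\BB_i\rangle$ is stable for $GL_N$. By step 3, it is the lift of a decomposition of $\D^b(X')$. By theorem~\ref{lift} and~(\ref{recover}), it extends to a continuous decomposition of $\Dq(Y)$ with components
$$\hB_i=\{F\mid f'^*F\in\Loc(f'^*\BB_i)\}.$$
This decomposition is bounded, by proposition~\ref{ext} for $X'$.

A finite dimensional representation $V$ of $G$ gives a vector bundle on $Y$. Tensoring with its pullback to $X'$ preserves $f'^*\BB_i$, so tensoring with $V$ preserves $\hB_i$. Passing to the colimit, we get $f_*f^*\hB_i=\hB_i\otimes\k[G]\subset\hB_i$. Lemma~\ref{affine}(b) now provides the required decomposition of $\D^b(X)$.
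\end{proof}

\paragraph{The third theorem: components that come from varieties.}
For the rest of this section we work in setting (P). For regular $X$ of finite type, this covers $\D^b(X)$. For a central extension
$$1\to\G_m\to\tilde G\to G\to1$$
and a $G$-space $Z$, let $\Perf^{\tilde G}(Z)_{(r)}$ be the subcategory on which $\G_m$ acts with weight $r$. These are the twisted equivariant categories of \cite[propositions 1.6, 1.7]{E1}. The weight zero part is $\Perf^G(Z)$, see \cite[section 5]{BS2}.

Let $\AA$ be a component of a decomposition of $\Perf(X)$. Let $Z$ be a smooth projective geometrically connected variety. Suppose that the Fourier--Mukai functor $\Phi$ with kernel $E\in\Dq(Z\times X)$ gives an equivalence $\D^b(Z)\to\AA$.

Then for any quasi-compact separated $T$, the kernel $E_T$ defines an equivalence
\begin{equation}\label{PhiT}
\Phi_T\colon\Dq(T\times Z)\to\hA_T,
\end{equation}
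which preserves and detects perfect complexes. To see this for affine $T$, let $Q$ be a perfect generator on $Z$. The functor $\Phi_T$ preserves sums and takes $Q_T$ to the compact generator $(\Phi Q)_T$ of $\hA_T$. It identifies their graded endomorphisms, both being $\O(T)\otimes\Ext^\bullet(Q,Q)$. The general case follows by gluing.

\begin{predl}\label{twist}
Suppose the decomposition is $\Gamma$-invariant and $G$ also acts on $Z$. Suppose that for the diagonal action on $Z\times X$ one has $a^*E\cong\LL\boxtimes E$, where $\LL$ is a line bundle on $G$. Then for some central extension $\tilde G$ of $G$ by $\G_m$, the kernel $E$ underlies an equivariant object $\EE$ of weight $1$, and $\EE$ defines an equivalence $\Perf^{\tilde G}(Z)_{(-1)}\cong\AA^G$.
\end{predl}
\begin{proof}
The construction is modelled on that of \cite{E1} for an exceptional sheaf. The object $E_T$ is the image of the structure sheaf of the diagonal under the fully faithful functor $\Phi_{T\times Z}$. Hence $\End(E_T)=\O(T)$ and $\Hom(E_T,E_T[m])=0$ for $m<0$.

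Let $\tilde G(T)$ be the group of pairs consisting of $g\in G(T)$ and an isomorphism $E_T\to g^*E_T$. It is represented by the $\G_m$-torsor associated with $\LL$, and it is a central extension of $G$. The tautological isomorphism on $\tilde G\times Z\times X$ satisfies the cocycle condition. As negative $\Ext$ groups vanish, the relevant mapping spaces are discrete and no higher coherence is needed. We obtain $\EE$, of weight $1$.

The kernel $\EE$ defines a morphism of cosimplicial categories $\Dq(\tilde G^m\times Z)\to\hA_{\tilde G^m}$. By~(\ref{PhiT}) it is a termwise equivalence. Its limit is an equivalence $\Dq^{\tilde G}(Z)\to\hA^{\tilde G}$ that matches perfect complexes and raises weights by $1$. It remains to take the weight zero part of the target.
\end{proof}

\begin{theorem}\label{geom}
Let $G$ be smooth, connected and affine, and let $\AA\cong\D^b(Z)$ be as above. Then there are an action of $G$ on $Z$ and a central extension $\tilde G$ of $G$ by $\G_m$ such that $\AA^G\cong\Perf^{\tilde G}(Z)_{(-1)}$.
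\end{theorem}
\begin{proof}
We adapt Rouquier's argument for equivalences \cite{Ro}. Let $b\colon G\times Z\times X\to Z\times X$ be given by $(g,z,x)\mapsto(z,gx)$. By~(\ref{face}), $b^*E$ lies in $\hA_{G\times Z}$. It is perfect, because $E=\Phi_Z(\O_\Delta)$. So $b^*E=\Phi_{G\times Z}(K)$ for a perfect complex $K$ on $G\times Z\times Z$. For $g\in G(\kb)$, the fiber $K_g$ is a kernel of $\Psi_g=\Phi^{-1}g^*\Phi$. We have $\Psi_{gh}\cong\Psi_h\Psi_g$ and $K_e\cong\O_\Delta$.

Call $g$ good if $\Psi_g$ takes structure sheaves of closed points to structure sheaves of closed points. Since $Z$ is proper, the locus in $G\times Z$ where the derived fiber of $K$ is a sheaf is open. Over this locus $K$ is a flat sheaf, so its Hilbert polynomial is locally constant. Using properness of $Z$ again, we see that the good elements form an open subset of $G(\kb)$. It contains $e$ and is closed under products. As $G_{\kb}$ is irreducible, every $g$ is good.

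Thus $K$ is flat over $G\times Z$ with fibers of length one. So it is a line bundle $\NN$ on the graph of a morphism $c\colon G\times Z\to Z$. The formula $g\cdot z=c(g^{-1},z)$ satisfies the axioms of an action on $\kb$-points. Since $G$ and $Z$ are smooth, it defines an action.

View $\NN$ as a line bundle on $G\times Z$. It is trivial on $e\times Z$, so it defines a morphism from $G_{\kb}$ to the abelian variety $\Pic^0(Z_{\kb})_{red}$. This morphism is constant because $G_{\kb}$ is rational. By the seesaw principle, $\NN$ is the pullback of a line bundle $\LL$ on $G$.

Therefore $b^*E\cong\LL\otimes(c\times Id_X)^*E$. Pulling back along $(g,z,x)\mapsto(g,g\cdot z,x)$ gives $a^*E\cong\LL\boxtimes E$, and proposition~\ref{twist} applies.
\end{proof}

\paragraph{The fourth theorem: exceptional blocks.}
Here $G$ is again an arbitrary group. For an open subgroup $H$, the map $q\colon[X/H]\to[X/G]$ is finite \'etale, and we put $\Coind_H^G=q_*$. The form of the answer and the use of coinduction are Elagin's.

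\begin{theorem}\label{exc}
1. Let $\AA$ be a component of a $\Gamma$-invariant decomposition of $\Perf(X)$. Suppose $\AA$ is generated by finitely many pairwise orthogonal exceptional objects, which $G(\kb)$ permutes transitively up to shift. Let $E$ be one of them. Then the stabilizer of $E$ up to shift is an open subgroup $H\subset G$, and for a central extension $\tilde H$ of $H$ by $\G_m$ the functor
$$\Perf(B\tilde H)_{(-1)}\to\AA^G,\qquad V\mapsto\Coind_H^G(\EE\otimes V)$$
is an equivalence.

2. Suppose $\Perf(X)$ has a full exceptional collection whose objects are permuted by $G(\kb)$ up to shift. For connected $G$, every full exceptional collection has this property. Then $\Perf^G(X)$ has a decomposition with one component of the above form for each orbit.
\end{theorem}
\begin{proof}
1. Write $\AA=\langle E\rangle\oplus\AA'$, and refine the decomposition accordingly. By theorem~\ref{lift}, the stabilizer of $\langle E_{\kb}\rangle$ is a union of components of $G_{\kb}$. It is Galois invariant, so it comes from an open subgroup $H$. The refined decomposition lifts to $H$ for either order of the two summands. Hence $\AA^H=\langle E\rangle^H\oplus\AA'^H$.

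By~(\ref{PhiT}) with $Z=\Spec\k$, we have $a^*E\cong\LL\boxtimes E$ on $H\times X$ for a perfect complex $\LL$ on $H$. Its derived fiber at $h\in H(\kb)$ is $\kb[m(h)]$ for an integer $m(h)$, so $\LL$ is locally a shifted line bundle. The function $m$ is a locally constant homomorphism to $\Z$. It has finite image, hence is zero. Proposition~\ref{twist} shows that $V\mapsto\EE\otimes V$ is an equivalence onto $\langle E\rangle^H$.

Let $\rho\colon\AA^G\to\langle E\rangle^H$ be $q^*$ followed by the projection. For $F\in\langle E\rangle^H$, the complex underlying $q_*F$ becomes $\bigoplus_g g_*F$ over $\kb$, where $g$ runs over $G(\kb)/H(\kb)$. Its summands are sums of shifts of distinct members of the block. So $q_*F\in\AA^G$, the functor $q_*$ is right adjoint to $\rho$, and the counit $\rho q_*F\to F$ is invertible. By transitivity, an object of $\AA^G$ with zero $E$-component is zero. Thus $\rho$ is conservative, and $\rho$ and $q_*$ are inverse equivalences.

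2. For connected $G$, theorem~\ref{lift} shows that each $g\in G(\kb)$ preserves each $\langle E_i\rangle$, so $g^*E_i$ is a shift of $E_i$.

In general, draw an arrow $i\to j$ when $i\ne j$ and $\Ext^\bullet(E_i,E_j)\ne0$. This graph has no oriented cycles and is preserved by $G(\kb)$. Order the objects by the length of the longest path ending at them. Objects with equal length are orthogonal, and the length is constant on orbits. So the orbits, suitably ordered, are the blocks of a $\Gamma$-invariant decomposition. Apply theorem~\ref{lift} and part 1.
\end{proof}

\section{Applications.}
\label{appl}

\subsection{Principal bundles and unipotent groups.}

The total space of a principal bundle under an affine group of positive dimension is never proper. So the following case of theorem~\ref{bij} needs rigidity on nonproper varieties even when the base is smooth and projective.

\begin{corollary}
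Let $G$ be connected and affine, and let $X\to Y$ be a principal $G$-bundle over a separated scheme of finite type. Then the decompositions of $\D^b(X)$ correspond bijectively to the decompositions of $\D^b(Y)$ that are preserved by tensoring with all associated vector bundles.
\end{corollary}

Representations of a unipotent group are iterated extensions of the trivial one, so for such a group every decomposition is stable.

\begin{corollary}
Let a connected unipotent group $G$ act on a separated scheme $X$ of finite type. Then lifting is a bijection between all decompositions of $\D^b(coh(X))$ and all decompositions of $\D^b(coh^G(X))$.
\end{corollary}

\subsection{Algebraically trivial line bundles.}

For projective $X$ and perfect complexes, the next statement is due to Kawatani and Okawa~\cite{KO}.

\begin{corollary}
Let $\LL$ be a line bundle on $T\times X$, where $T$ is connected of finite type, and let $s,t\in T(\k)$. Then tensoring with $\LL_t\otimes\LL_s^{-1}$ preserves every component of every decomposition $\SS$ of $\D(X)$.
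\end{corollary}
\begin{proof}
Extension of scalars is conservative and compatible, so we may assume $\k=\kb$. Apply theorem~\ref{rigid} to $\LL\otimes\SS_U$ for connected affine open $U\subset T$. It shows that $t\mapsto\LL_t\otimes\SS$ is locally constant.
\end{proof}

\subsection{Reductive groups in arbitrary characteristic.}

In \cite{E1}, equivariant exceptional collections come from semisimplicity of representations. For connected groups semisimplicity is not needed.

\begin{corollary}
Let a split connected reductive group $G$ act on a smooth variety $X$ over any field. If $\D^b(X)$ has a full exceptional collection, then $\D^b(coh^G(X))$ has a full exceptional collection, in general infinite.
\end{corollary}
\begin{proof}
By theorem~\ref{exc}, it suffices to treat $\D^b(Repr(\tilde G))_{(-1)}$, where $\tilde G$ is again split, connected and reductive. Consider the Weyl modules $V(\lambda)$ and the induced modules $H^0(\lambda)$ for dominant $\lambda$ of central weight $-1$. The space $\Ext^\bullet(V(\lambda),H^0(\mu))$ is $\k$, in degree zero, if $\lambda=\mu$, and it vanishes otherwise \cite[II.4.13]{Ja}.

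Induction on the dominance order shows that the $H^0(\lambda)$ generate the category. It also shows that the cone of $V(\lambda)\to H^0(\lambda)$ lies in the triangulated hull of the $V(\nu)$ with $\nu<\lambda$. Hence $\Ext^\bullet(H^0(\lambda),H^0(\mu))=\Ext^\bullet(V(\lambda),H^0(\mu))$ unless $\mu<\lambda$. So the $H^0(\lambda)$ form an exceptional collection in any total order that puts larger weights first.
\end{proof}

\subsection{Group schemes over a ring.}

\begin{theorem}
Let $X$ be a space flat over a commutative ring $R$. Let $G$ be a flat separated finitely presented group scheme over $R$ with connected fibers, acting on $X$. Then every decomposition of $\Perf(X)$ lifts to $\Perf([X/G])$.
\end{theorem}
\begin{proof}
The base changes $\hS_{G^m}$ are defined in section~\ref{prelim}, and they restrict to perfect complexes. For $F\in\AA_i$ and $j\ne i$, the complex $\pi_j(a^*F)$ on $G\times_RX$ is perfect. By the proof of theorem~\ref{lift}, it vanishes over every residue field of $R$, so it is zero. Thus $a^*$ is compatible, and the rest of that proof applies unchanged.
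\end{proof}

\subsection{Limits of the results.}
\label{limits}

\paragraph{Disconnected groups.}
Invariance under $\Gamma$ cannot be arranged by changing the exceptional collection. Let $X$ be a complex del Pezzo surface of degree $2$, with the covering involution over the plane. Its equivariant derived category has the derived category of the branch quartic as a component \cite{KP}, so its Grothendieck group is not finitely generated. Hence it has no decomposition as in theorem~\ref{exc}.

\paragraph{Nonaffine groups.}
Let a complex elliptic curve $G$ act on $X=G/\mu$, where $\mu$ has order $2$. The stack $[X/G]=B\mu$ has a nontrivial decomposition, which is stable because all representations of $G$ are trivial. But $\D^b(X)$ is indecomposable. So theorem~\ref{bij} needs $G$ to be affine.

\paragraph{Single exceptional objects.}
Let $X$ be the universal vector extension of a complex elliptic curve $C$. Then $H^\bullet(X,\O_X)=\C$ by \cite{La}, so all line bundles on $X$ are exceptional. As $X\to C$ is an affine line bundle, $\Pic X=\Pic C$. Therefore the connected group $X$, acting on itself by translations, moves every line bundle of nonzero degree.

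\paragraph{Noncommutative rings.}
The proof of lemma~\ref{key} uses points of $X$, and some such input is necessary.

\begin{predl}
There are a $\k$-algebra $\Lambda$ and a decomposition of $\Perf(\Lambda[t])$ that is not preserved by the translation action of $\G_a$.
\end{predl}
\begin{proof}
Let $W$ be a vector space of countably infinite dimension. Put $V=W[y]$, $\Lambda=\End_\k(V)$ and $R=\Lambda[t]$. Let $u\in\Lambda$ be multiplication by $y$, and let $v$ be the locally nilpotent operator with $vu=1$ and $v(W)=0$. Left multiplication gives perfect complexes of right $R$-modules
$$A=\cone(1-tu\colon R\to R),\qquad B=\cone(v-t\colon R\to R).$$
Since $v(1-tu)=v-t$, there is a triangle $A\to B\to\cone(v)$. Left multiplication by $v$ is surjective with kernel $\Hom_\k(V,W)[t]\cong R$. So $\cone(v)\cong R[1]$, and the thick hull of $A$ and $B$ is $\Perf(R)$.

The groups $\Ext^\bullet(B,A)$ are computed by the Koszul complex of two commuting operators on $R$: right multiplication by $v-t$ and left multiplication by $1-tu$. The first is injective with cokernel $\Lambda$, via $\sum f_mt^m\mapsto\sum f_mv^m$. On this cokernel the second acts by $f\mapsto f-ufv$. That map has the inverse $f\mapsto\sum_{m\ge0}u^mfv^m$, the sum being finite on each vector. Hence $\Ext^\bullet(B,A)=0$. As in step 2 of theorem~\ref{bij}, the thick hulls of $A$ and $B$ form a decomposition of $\Perf(R)$.

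Specialization at $t=1$ kills $B$, because $v-1$ is invertible. It does not kill the translate $\cone(v-t+1)$. So this translate is not in the thick hull of $B$.
\end{proof}

\begin{thebibliography}{BOR}

\bibitem[AE]{AE} B.\,Antieau, E.\,Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. 380 (2021); arXiv:1912.08970.

\bibitem[Ao]{Ao} K.\,Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. 780 (2021).

\bibitem[AB]{AB} D.\,Arinkin, R.\,Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. 10 (2010).

\bibitem[BOR]{BOR} P.\,Belmans, S.\,Okawa, A.\,T.\,Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.

\bibitem[BS1]{BS1} D.\,Bergh, O.\,Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. 360 (2020); arXiv:1712.06845.

\bibitem[BS2]{BS2} D.\,Bergh, O.\,Schn\"urer, \emph{Decompositions of derived categories of gerbes and of families of Brauer--Severi varieties}, Doc. Math. 26 (2021).

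\bibitem[E1]{E1} A.\,Elagin, \emph{Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}, Izv. Math. 73 (2009). Numbering follows the arXiv version.

\bibitem[E2]{E2} A.\,Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. 203 (2012); arXiv:1206.2881.

\bibitem[Ga]{Ga} D.\,Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. 643 (2015).

\bibitem[Ja]{Ja} J.\,C.\,Jantzen, \emph{Representations of algebraic groups}, 2nd ed., AMS, 2003.

\bibitem[KO]{KO} K.\,Kawatani, S.\,Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Ku]{Ku} A.\,Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011); arXiv:0711.1734.

\bibitem[KP]{KP} A.\,Kuznetsov, A.\,Perry, \emph{Derived categories of cyclic covers and their branch divisors}, Selecta Math. 23 (2017); arXiv:1411.1799.

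\bibitem[La]{La} G.\,Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[LM]{LM} G.\,Laumon, L.\,Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Pi]{Pi} D.\,Pirozhkov, \emph{Stably semiorthogonally indecomposable varieties}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023); arXiv:2011.12743.

\bibitem[Ro]{Ro} R.\,Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem[St]{St} \emph{The Stacks project}, https://stacks.math.columbia.edu.

\end{thebibliography}

\end{document}
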